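\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\inp}{\mathrm{in}}

\title{Isomorphisms of FA-presentable groups and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We show that isomorphism is undecidable for groups whose
  multiplication table is recognised by a finite automaton
  (FA-presentable, or word automatic, groups). This holds already for
  nilpotent groups of class two and prime exponent with a finite
  commutator subgroup. Without the last restriction the problem is
  $\Sigma^0_2$-hard, as it is for word automatic commutative rings.
  For tree automatic groups, torsion-free abelian groups, and
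  commutative rings, it is $\Sigma^1_1$-complete.
\end{abstract}

\section{Introduction}

A structure is \emph{word automatic}, or \emph{FA-presentable}, if its
elements can be named by words such that finite automata recognise the
universe and, reading their arguments in parallel, all relations and
graphs of operations~\cite{KhoN95,BluG04}. With trees in place of
words, one obtains the \emph{tree automatic} structures. In both cases,
first-order properties can be decided from the automata. For groups,
this notion differs from that of Epstein et al.~\cite{EpsCHLPT92},
where the group is finitely generated and only the multiplication by a
generator has to be recognised. None of the groups constructed here is
finitely generated.

The isomorphism problem for word automatic structures is understood in
many classes. It is decidable for ordinals~\cite{KhoRS05} and for
Boolean algebras~\cite{KhoNRS07}. It is $\Sigma^1_1$-complete in
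general~\cite{KhoNRS07}, for commutative monoids and
lattices~\cite{Nie07}, and for linear orders~\cite{KusLL13}. On trees,
it is decidable for ordinals with addition~\cite{JaiKSS18} and
undecidable for scattered linear orders~\cite{Kus12}.

Groups and rings are missing from this list (see
\cite{Nie07,Rub08,KhoN08} for surveys and open problems). To our
knowledge, it has been open whether their isomorphism problem is
decidable, for words as well as for trees. The usual sources of
undecidability are not available here. Finitely generated subgroups of
word automatic groups are virtually abelian, and word automatic rings
with identity are locally finite~\cite{NieT08}. Mekler's coding of
graphs by groups~\cite{Mek81} does not preserve automaticity, since the
free group of class two, odd prime exponent and infinite rank is not
word automatic~\cite{NieS24}.

Let $p$ be a prime. We say that a group is \emph{of type~$p$} if it is
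nilpotent of class at most two and its exponent divides~$p$ (divides~$4$
if $p=2$). A ring is \emph{of type~$p$} if it is a commutative local
$\bF_p$-algebra whose maximal ideal $\fm$ satisfies $\fm^3=0$. For
every~$p$, we obtain the following results.
\begin{enumerate}[(1)]
\item Isomorphism is undecidable for word automatic groups of type~$p$
  with a finite commutator subgroup, and for word automatic rings of
  type~$p$ (Theorem~\ref{T-word-1}). The existence of an automatic
  isomorphism is $\Sigma^0_1$-complete (Corollary~\ref{C-word-1}).
\item Isomorphism is $\Sigma^0_2$-hard for word automatic groups of
  type~$p$ and for word automatic rings of type~$p$
  (Theorem~\ref{T-word-2}). So neither the isomorphic nor the
  non-isomorphic pairs can be enumerated.
\item Isomorphism is $\Sigma^1_1$-complete for tree automatic groups of
  type~$p$ with a finite commutator subgroup, for tree automatic rings
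  of type~$p$ (Theorem~\ref{T-tree}), and for tree automatic
  torsion-free abelian groups (Theorem~\ref{T-abelian}). The last
  statement strengthens the theorem of Downey and Montalb\'an on
  computable torsion-free abelian groups~\cite{DowM08}.
\end{enumerate}
In all cases, one of the two structures can be fixed.

Our construction resembles that of Kuske~\cite{Kus12} for scattered
linear orders. His structures contain numerical devices, derived from
polynomials or from a fixed Minsky machine. A finite automaton can handle
each device alone, and their comparison is left to the isomorphism or
automorphism. Our structures contain two devices with one counter each.
Kuske uses weighted automata and sums of linear orders; we
use linear algebra.

In the simplest case, our group has generators $x_i$ and $y_j$ for the
values of the two counters and a central generator $z_q$ for every
state. The relation $[x_i,y_j]=z_q$ stands for the configuration
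$(q,i,j)$. Every transition $(q,i)\to(q',i')$ of the first counter is a
further generator~$e$, and replacing $y_j$ by $y_je$ turns this relation
into $[x_{i'},y_j]=z_{q'}$. The second counter is treated symmetrically.
Each generator carries at most one number, so the group is word
automatic. The matrix of an isomorphism is indexed by two numbers, and it
can hold a whole computation.

Several ingredients come from elsewhere. Moving a twist along the edges
of a graph is familiar from Cai, F\"urer and Immerman~\cite{CaiFI92}.
Word automatic central extensions appear in~\cite{NieS24}. Subspaces are
marked by ranks in work on tensor isomorphism~\cite{FutGS19}, and
subgroups by divisibility in work on torsion-free groups
(e.g.~\cite{DowM08}). Infinite paths in configuration graphs are the
source of $\Sigma^1_1$-hardness in~\cite{KhoNRS07}.

\section{Preliminaries}

\subsection{Word and tree automatic structures}

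We describe automata by formulas. Let $T$ be either $\bN$ with its
successor or $\{0,1\}^*$ with its two successors. \emph{Definable} always
means definable over~$T$ in weak monadic second-order logic.

A \emph{labelling} is a map from $T$ to a finite alphabet that takes a
distinguished value~$0$ almost everywhere. It can be viewed as a tuple of
finite subsets of~$T$. It can also be written as a finite word or tree by
cutting off the superfluous zeros. We use the theorems of B\"uchi, Elgot,
Doner, and Thatcher and Wright in the following form.

\begin{theorem}[see \cite{ColL07}]\label{T-WMSO}
  Let the universe of a structure be a definable set of labellings and
  let the graphs of its operations be definable. From the formulas, one
  can compute a word automatic presentation if $T=\bN$, and a tree
  automatic presentation if $T=\{0,1\}^*$.
\end{theorem}

An isomorphism between two presented structures is \emph{automatic} if its
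graph is an automatic relation. In particular, definable isomorphisms are
automatic.

Every element of $T$ is definable, and so is a linear order on~$T$. If a
function $T\to\bF_p$ of finite support is definable from parameters, then
the sum of its values is definable from them as well: a formula guesses
the partial sums along the support.

\subsection{Minsky machines}\label{S-Minsky}

A \emph{Minsky machine} $\cM$ has $d$ counters and labels $0,\dots,L-1$
with $L\ge2$. Each label carries one instruction. It either halts, or
increments a counter and jumps, or branches on whether a counter is zero
and decrements it if it is not. On input~$m$, the machine starts at
label~$0$ with counters $(m,0,\dots,0)$. These machines compute all partial
recursive functions~\cite{Min67}.

We recall the arithmetisation of Minsky~\cite{Min67} and
Conway~\cite{Con72}. Let $q_1,\dots,q_d$ be distinct primes with
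product~$Q$. Every $n\in\bN$ can be written uniquely as $n=\ell+L(g-1)$
with $0\le\ell<L$ and $g\ge1$. If $g=q_1^{c_1}\cdots q_d^{c_d}$, then $n$
is the \emph{code} of the configuration $(\ell,c_1,\dots,c_d)$. We write
$\inp(m)$ for the code of the initial configuration on input~$m$.

Executing the instruction at label~$\ell$ means multiplying~$g$ by some
$\theta\in\{1,q_i,1/q_i\}$ and changing the label, where a zero test
becomes a test for divisibility. This makes sense for all $g\ge1$ and
defines a partial function $f:\bN\to\bN$. It maps the code of a
configuration to the code of its successor. If $f(n)$ is a code, then so
is~$n$.

The factor~$\theta$ and the new label depend only on $n$ modulo $B=LQ$.
Hence there are a set $D\subseteq\{0,\dots,B-1\}$ and integers
$a_r=L\theta Q\ge2$ and $b_r=f(r)\ge0$ such that
\[
  f(Bk+r)=a_rk+b_r\qquad\text{for $k\in\bN$ and $r\in D$,}
\]
and $f$ is undefined on the other residue classes.

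Sometimes we distinguish a label $\ell_*$. Then a number is \emph{marked}
if it is congruent to $\ell_*$ modulo~$L$. Note that $Bk+r$ is marked if and
only if $r$ is.

\subsection{Systems and flows}

Let $K$ be one of $\bZ$, $\bQ$, $\bF_p$. We write $K^{(I)}$ for the free
$K$-module with basis~$I$, and $u(i)$ for the coefficient of~$i$ in~$u$.

A \emph{system} $\cS$ consists of countable sets $X$, $Y$, $Z$ and three
sets $E_X$, $E_Y$, $E_Z$ of \emph{moves} of the forms
\[
  E_X:\ (y,z)\to(y',z'),\qquad
  E_Y:\ (x,z)\to(x',z'),\qquad
  E_Z:\ (x,y)\to(x',y').
\]
The index names the coordinate that the move neither reads nor changes. We
treat the six sets as disjoint. We require that the two sides of a move
differ and that the number of moves in which a pair occurs is bounded. For
a move $e=(a\to b)$, let $\partial e$ be the formal difference $b-a$.

The system is \emph{definable} if the six sets are definable subsets of
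finitely many copies of~$T$ and the two sides of a move are definable from
the move.

The \emph{graph} of $\cS$ has the vertex set $X\times Y\times Z$. A move
$e=((y,z)\to(y',z'))$ from $E_X$ and an element $x\in X$ form an edge
$(e,x)$ from $(x,y,z)$ to $(x,y',z')$. Edges $(e,y)\in E_Y\times Y$ and
$(e,z)\in E_Z\times Z$ are defined likewise. A \emph{flow} over~$K$ is a map
$\varphi$ from the edges to~$K$ such that
\begin{enumerate}[(F1)]
\item for every $x\in X$, only finitely many $e\in E_X$ have
  $\varphi(e,x)\ne0$,
\item for every $y\in Y$, only finitely many $e\in E_Y$ have
  $\varphi(e,y)\ne0$,
\item for every $e\in E_Z$, only finitely many $z\in Z$ have
  $\varphi(e,z)\ne0$.
\end{enumerate}
The inflow minus the outflow at a vertex is
\begin{equation}\label{eq:boundary}
  \partial\varphi(x,y,z)=
   \sum_{e\in E_X}\varphi(e,x)\,\partial e(y,z)
  +\sum_{e\in E_Y}\varphi(e,y)\,\partial e(x,z)
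  +\sum_{e\in E_Z}\varphi(e,z)\,\partial e(x,y)\,.
\end{equation}
A \emph{twist} is an element $\gamma$ of $\bZ^{(X\times Y\times Z)}$. The
flow $\varphi$ \emph{drains} $\gamma$ if $\gamma+\partial\varphi=0$
over~$K$. A flow over $\bZ$ that drains $\gamma$ yields one over $\bF_p$ by
reduction.

\begin{lemma}\label{L-ray}
  Suppose that at most one edge leaves each vertex and that $\varphi$
  drains~$\gamma$. Let $C$ be the connected component of a vertex~$c$ in
  the undirected graph formed by the edges with non-zero flow.
  \begin{enumerate}[(i)]
  \item If $C$ is finite, then the values of $\gamma$ on $C$ sum to $0$
    in~$K$.
  \item Otherwise, there is an infinite simple path from $c$ along edges
    with non-zero flow. Once it has traversed an edge backwards, it
    traverses all further edges backwards.
  \end{enumerate}
\end{lemma}

\begin{proof}
  An edge with non-zero flow has both ends or no end in~$C$. So
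  $\partial\varphi$ sums to $0$ over a finite~$C$. In an infinite~$C$,
  K\"onig's lemma provides the path. After a backward step, the only edge
  leaving the current vertex has been used.\qed
\end{proof}

\section{Groups and rings from systems}

\subsection{Construction}

Fix a system $\cS$ and let $K=\bF_p$. We first \emph{pad} the system. Add a
new element $x_*$ to~$X$ and new elements $z_1,z_2,z_3$ to~$Z$. For every
pair $(x,z)$ with a new component, add an element $e$ with
$\partial e=(x,z)$ to~$E_Y$. For every pair $(y,z_i)$, add an element $e$
with $\partial e=(y,z_i)$ to~$E_X$.

Conditions (F1)--(F3) and formula \eqref{eq:boundary} still make sense. Old
edges contribute only to old vertices, and new edges only to new vertices.
Hence a twist of the original system can be drained before the padding if
and only if it can be drained afterwards: extend the flow by zero, or
restrict it. Padding also preserves definability. In this section, all sets
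refer to the padded system.

Let
\[
  U=K^{(X\cup E_X)},\qquad V=K^{(Y\cup E_Y)},\qquad W=K^{(Z\cup E_Z)}.
\]
For a twist~$\gamma$, we define a bilinear map
$\cdot_\gamma:U\times V\to W$ by
\begin{equation}\label{eq:product}
\begin{aligned}
  x\cdot_\gamma y&=\sum_{z\in Z}\gamma(x,y,z)\,z
                  +\sum_{e''\in E_Z}\partial e''(x,y)\,e'',\qquad&
  e\cdot_\gamma y&=\sum_{z\in Z}\partial e(y,z)\,z,\\
  x\cdot_\gamma e'&=\sum_{z\in Z}\partial e'(x,z)\,z,&
  e\cdot_\gamma e'&=0
\end{aligned}
\end{equation}
for $x\in X$, $y\in Y$, $e\in E_X$, and $e'\in E_Y$. All these sums are
finite.

The group $G_\gamma$ has the universe $U\times V\times W$ and the
multiplication
\[
  (u,v,w)(u',v',w')=(u+u',\ v+v',\ w+w'+u\cdot_\gamma v')\,.
\]
We identify $W$ with the central subgroup $0\times0\times W$. The
commutator of the two elements above is
$u\cdot_\gamma v'-u'\cdot_\gamma v\in W$, and
$(u,v,w)^n=(nu,nv,nw+\binom n2u\cdot_\gamma v)$. Thus $G_\gamma$ is of
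type~$p$. Its commutator subgroup is finite if $Z$ is finite and
$E_Z=\emptyset$.

On the vector space $\fm=U\times V\times W$, we also consider the product
\[
  (u,v,w)(u',v',w')=(0,\ 0,\ u\cdot_\gamma v'+u'\cdot_\gamma v)\,.
\]
It is commutative, and all products of three factors vanish. Adjoining an
identity yields a ring $R_\gamma=K\oplus\fm$ of type~$p$.

\begin{lemma}\label{L-automatic}
  Let $\cS$ be definable. From $\gamma$, one can compute presentations of
  $G_\gamma$ and $R_\gamma$. They are word automatic if $T=\bN$ and tree
  automatic if $T=\{0,1\}^*$.
\end{lemma}

\begin{proof}
  The bases of $U$, $V$, and $W$ are definable subsets of finitely many
  copies of~$T$. So vectors are labellings, and their addition is
  definable. Let $c(i,j,k)$ be the coefficient of the basis vector~$k$ in
  the product of the basis vectors $i$ and~$j$. By \eqref{eq:product}, the
  function $c$ is definable, effectively in~$\gamma$. Now
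  $w=u\cdot_\gamma v$ holds if and only if
  \[
    w(k)=\sum_i u(i)\sum_j v(j)\,c(i,j,k)\qquad\text{for all }k\,.
  \]
  Both sums are sums of definable $\bF_p$-valued functions of finite
  support. Hence Theorem~\ref{T-WMSO} applies.\qed
\end{proof}

\subsection{Isomorphism}

\begin{proposition}\label{P-iso}
  For every twist $\gamma$, the following are equivalent:
  \begin{enumerate}[(a)]
  \item Some flow over $\bF_p$ drains $\gamma$.
  \item $G_\gamma\cong G_0$.
  \item $R_\gamma\cong R_0$.
  \end{enumerate}
  If $\cS$ is definable and a flow of finite support drains~$\gamma$, then
  the isomorphisms can be chosen automatic.
\end{proposition}

\begin{proof}
  First let $\varphi$ drain $\gamma$. Define linear maps on $U$, $V$, and
  $W$ by
  \begin{equation}\label{eq:shear}
  \begin{gathered}
    \alpha_U(x)=x+\sum_{e\in E_X}\varphi(e,x)\,e,\qquad
    \alpha_V(y)=y+\sum_{e\in E_Y}\varphi(e,y)\,e,\\
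    \alpha_W(e)=e-\sum_{z\in Z}\varphi(e,z)\,z\quad\text{for }e\in E_Z,
  \end{gathered}
  \end{equation}
  fixing all other basis vectors. The sums are finite by (F1)--(F3).
  Replacing $\varphi$ by $-\varphi$ gives the inverse maps. By
  \eqref{eq:boundary} and \eqref{eq:product},
  \[
    \alpha_U(x)\cdot_\gamma\alpha_V(y)-\alpha_W(x\cdot_0y)
    =\sum_{z\in Z}(\gamma+\partial\varphi)(x,y,z)\,z=0\,.
  \]
  For all other pairs $(u,v)$ of basis vectors,
  $\alpha_U(u)\cdot_\gamma\alpha_V(v)$ and $\alpha_W(u\cdot_0v)$ both equal
  $u\cdot_0v\in K^{(Z)}$. Hence $(\alpha_U,\alpha_V,\alpha_W)$ induces
  isomorphisms $G_0\to G_\gamma$ and $R_0\to R_\gamma$. If $\varphi$ has
  finite support, then their matrices differ from the identity in finitely
  many entries, so they are definable.

  \medskip
  For the converse, we show that
  \[
    N=K^{(E_X)}\times K^{(E_Y)}\times W\qquad\text{and}\qquad M=K^{(Z)}
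  \]
  can be recovered from the abstract group or ring, in a way that does not
  depend on~$\gamma$.

  Call the dimension of $u\cdot_\gamma V+U\cdot_\gamma v$ the \emph{rank}
  of $g=(u,v,w)$. If it equals $n\in\bN$, then $g$ has $p^n$ conjugates in
  $G_\gamma$, and $|g\fm|=p^n$ in~$R_\gamma$. If it is infinite, then so are
  these two numbers. Elements of $W$ have rank~$0$. The basis vectors
  $e\in E_X\cup E_Y$ have rank at most~$2$, since $\partial e$ involves at
  most two elements of~$Z$.

  Now let $g\notin N$. If $u(x)\ne0$ for some $x\in X$, then the padding
  element $e$ with $\partial e=(x,z_i)$ satisfies
  $u\cdot_\gamma e=u(x)z_i$ for $i=1,2,3$. So $g$ has rank at least~$3$.
  The case $v(y)\ne0$ for some $y\in Y$ is symmetric.

  Consequently, $N$ is the subgroup of $G_\gamma$ generated by the elements
  with at most $p^2$ conjugates. In $R_\gamma$, it is the additive group
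  generated by the elements $g$ of the maximal ideal with $|g\fm|\le p^2$.
  Furthermore, $M=[N,G_\gamma]$ in the group and $M=N\fm$ in the ring.
  Indeed, by \eqref{eq:product} all commutators and products in question
  lie in~$M$, and every $z\in Z$ equals $x_*\cdot_\gamma e$ for the padding
  element $e$ with $\partial e=(x_*,z)$.

  The set $H_0=K^{(X)}\times K^{(Y)}\times K^{(E_Z)}$ is a subgroup
  of~$G_0$, and it is closed under sums and products in~$R_0$. It meets
  every coset of~$N$ in $U\times V\times W$, and it meets $M$ trivially. If
  (b) or (c) holds, then the image $H$ of $H_0$ has the same properties in
  $G_\gamma$ or in $R_\gamma$, respectively. So for $x\in X$ and $y\in Y$,
  we can choose elements
  \[
    \hat x=\Bigl(x+\sum_{e\in E_X}\varphi(e,x)\,e,\ v_x,\ w_x\Bigr),\qquad
    \hat y=\Bigl(u_y,\ y+\sum_{e\in E_Y}\varphi(e,y)\,e,\ w_y\Bigr)
  \]
  of $H$ with $v_x\in K^{(E_Y)}$ and $u_y\in K^{(E_X)}$. This defines
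  $\varphi$ on the first two kinds of edges.

  The subspace $H\cap W$ meets $M$ trivially. Hence there is a linear map
  $\pi:W\to M$ that is the identity on $M$ and vanishes on $H\cap W$. For
  $e\in E_Z$, define $\varphi(e,z)$ by $\pi(e)=\sum_z\varphi(e,z)\,z$. Since
  vectors have finite support, $\varphi$ satisfies (F1)--(F3).

  We have $u_y\cdot_\gamma v_x=0$. So the commutator of $\hat x$ and
  $\hat y$ in the group and their product in the ring both equal
  \[
    x\cdot_\gamma y+\sum_{e\in E_X}\varphi(e,x)\,(e\cdot_\gamma y)
                   +\sum_{e\in E_Y}\varphi(e,y)\,(x\cdot_\gamma e)\,.
  \]
  This element lies in $H\cap W$. Applying $\pi$ gives
  $\sum_z(\gamma+\partial\varphi)(x,y,z)\,z=0$, which proves~(a).\qed
\end{proof}

\section{Isomorphisms of groups and rings on words}

\subsection{Finite commutator subgroup}\label{S-word-1}

Let $\cM$ be a Minsky machine, with $f$, $B$, $D$, $a_r$, $b_r$ as in
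Section~\ref{S-Minsky}. The system $\cS_1$ is the usual two-counter program
for~$f$. We set $X=Y=\bN$, $Z=\{s,s'\}\cup\{t_r,t'_r\mid r\in D\}$, and
$E_Z=\emptyset$. For $k\in\bN$ and $r\in D$, there are the moves
\[
\begin{array}{l@{\quad}l@{\qquad}l@{\qquad}l}
  E_Y:&(k+B,s)\to(k,s'),&(r,s)\to(b_r,t_r),&(k,t'_r)\to(k+a_r,t_r),\\[2pt]
  E_X:&(k,s')\to(k+1,s),&(k+1,t_r)\to(k,t'_r),&(0,t_r)\to(0,s).
\end{array}
\]
They form finitely many families in which every number is a constant or $k$
plus a constant. So $\cS_1$ is definable over~$\bN$. At most one edge leaves
each vertex. The vertices $[n]=(n,0,s)$ are called \emph{main vertices}.
The graph has the following two properties.
\begin{enumerate}[(P1)]
\item For $n=Bk+r$ with $0\le r<B$, the directed path from $[n]$ reaches
  $(r,k,s)$. If $r\notin D$, it ends there. Otherwise, it continues via
  $(b_r,k,t_r)$ and $(f(n),0,t_r)$ to~$[f(n)]$. There is no further main
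  vertex in between.
\item A directed path that is infinite, forwards or backwards, passes
  through main vertices infinitely often.
\end{enumerate}
Property (P1) is read off the moves. For (P2), note that a path without main
vertices never uses a move $(0,t_r)\to(0,s)$. So it changes at most once
from the loop $s,s'$ to a loop $t_r,t'_r$. Each round of a loop decreases
one counter and increases the other. Hence no loop can run forever in either
direction.

Now let $\cM$ accept a $\Sigma^0_1$-complete set. We assume that it accepts
by reaching a fixed halting label different from~$0$ with all counters
empty. Let $n_{\mathrm{acc}}$ be the code of this configuration, and set
$\gamma_m=[\inp(m)]-[n_{\mathrm{acc}}]$.

\begin{lemma}\label{L-word-1}
  If $\cM$ accepts $m$, then a flow of finite support drains~$\gamma_m$.
  Otherwise, no flow drains~$\gamma_m$.
\end{lemma}

\begin{proof}
  If $\cM$ accepts $m$, assign the value $1$ to the edges of the path from
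  $[\inp(m)]$ to $[n_{\mathrm{acc}}]$.

  Conversely, let $\varphi$ drain $\gamma_m$, and apply Lemma~\ref{L-ray} to
  $c=[\inp(m)]$. In case~(ii), the path is eventually directed. By (P2), it
  contains infinitely many edges that leave main vertices. All these edges
  have the form $(e,0)$ with $e\in E_Y$, contradicting~(F2).

  So case~(i) holds, and $[n_{\mathrm{acc}}]$ is connected to $[\inp(m)]$.
  Since at most one edge leaves each vertex, the directed paths from these
  two vertices meet. By (P1), the path from $[n_{\mathrm{acc}}]$ ends in the
  vertex $(r,k,s)$ with $n_{\mathrm{acc}}=Bk+r$. Hence the path from
  $[\inp(m)]$ ends there, too. By (P1) again, its last main vertex is
  $[n_{\mathrm{acc}}]$. Thus $\cM$ accepts~$m$.\qed
\end{proof}

\begin{theorem}\label{T-word-1}
  For every prime $p$, there is a word automatic group of type~$p$ with a
  finite commutator subgroup such that isomorphism with it is
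  $\Sigma^0_1$-hard among word automatic groups of this kind. The same holds
  for rings of type~$p$.
\end{theorem}

\begin{proof}
  Take $G_0$ and $R_0$ for the system~$\cS_1$. By Lemma~\ref{L-automatic},
  presentations of $G_{\gamma_m}$ and $R_{\gamma_m}$ can be computed
  from~$m$. By Proposition~\ref{P-iso} and Lemma~\ref{L-word-1}, each of
  $G_{\gamma_m}\cong G_0$ and $R_{\gamma_m}\cong R_0$ holds if and only if
  $\cM$ accepts~$m$.\qed
\end{proof}

\begin{corollary}\label{C-word-1}
  For word automatic groups and for word automatic commutative rings,
  isomorphism is undecidable, and the existence of an automatic isomorphism
  is $\Sigma^0_1$-complete.
\end{corollary}

\begin{proof}
  If $\cM$ accepts~$m$, then the flow has finite support. So the reduction
  above also works for automatic isomorphisms. For the upper bound,
  enumerate all automata. That a given automatic relation is an isomorphism
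  is a first-order statement about an automatic structure, and therefore
  decidable~\cite{KhoN95}.\qed
\end{proof}

\subsection{Arbitrary commutator subgroup}

In $\cS_1$, condition (F2) excludes infinite computations because the second
counter is emptied in every step. We now use the third coordinate to compare
the two counters with each other. Then the second counter has to be emptied
in marked steps only.

Let $\cM$ be a machine that, on input~$m$, runs forever, enumerates the
$m$-th recursively enumerable set, and visits the label~$\ell_*$ once for
every new element. The set $\mathrm{Fin}$ of inputs with finitely many such
visits is $\Sigma^0_2$-complete~\cite{Rog67}. After every instruction, we
insert an increment of an additional counter that is never decremented. Then
no configuration repeats, and the computations ending in a given
configuration have bounded length. Since $f$ is finite-to-one, the set
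\[
  P(n)=\{n'\mid f^i(n')=n\text{ for some }i\ge0\}
\]
is finite for every code~$n$.

For $r\in D$, let $\varepsilon_r=0$ if $r$ is marked and $\varepsilon_r=1$
otherwise. We introduce two \emph{lines} $r^-$ and~$r^+$. Each line
$\lambda$ has a slope $\sigma_\lambda\ge1$ and an offset $\tau_\lambda$,
namely
\[
  (\sigma_{r^-},\tau_{r^-})=(B-\varepsilon_r,\ r),\qquad
  (\sigma_{r^+},\tau_{r^+})=(a_r-\varepsilon_r,\ b_r)\,.
\]
The system $\cS_2$ has $Y=Z=\bN$, $E_X=\emptyset$, and
\[
  X=\{s\}\cup\{\lambda,\lambda',\lambda''\mid\lambda\text{ a line}\}
    \cup(D\times\bN)\,.
\]
For all lines $\lambda$, $r\in D$, and $k\in\bN$, there are the moves
\[
\begin{array}{l@{\quad}l@{\qquad}l@{\qquad}l}
  E_Y:&(\lambda,k+1)\to(\lambda',k),&(\lambda,0)\to(\lambda'',0),
      &((r,\varepsilon_rk),k)\to(r^+,k),\\[2pt]
  E_Z:&(\lambda',k)\to(\lambda,k+\sigma_\lambda),
      &(\lambda'',k)\to(s,k+\tau_\lambda),&(r^-,k)\to((r,k),k).
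\end{array}
\]
As before, this system is definable over~$\bN$. In this subsection, $[n]$
denotes the vertex $(s,n,0)$.

\begin{lemma}\label{L-word-2}
  Some flow over $\bF_p$ drains the twist $[\inp(m)]$ of $\cS_2$ if and only
  if $m\in\mathrm{Fin}$.
\end{lemma}

\begin{proof}
  Let $n_i=f^i(\inp(m))$ for $i\in\bN$. For $n=Bk+r$ with $r\in D$, the
  graph contains the edges
  \begin{equation}\label{eq:link}
    (r^-,\varepsilon_rk,k)\longrightarrow
    ((r,\varepsilon_rk),\varepsilon_rk,k)\longrightarrow
    (r^+,\varepsilon_rk,k)\,.
  \end{equation}
  We call the second one the \emph{link} of~$n$. It has the form
  $(e,\varepsilon_rk)$ with $e\in E_Y$.

  Suppose $m\in\mathrm{Fin}$. From every vertex $(\lambda,y,z)$, the moves
  of the line~$\lambda$ lead to $[y+\sigma_\lambda z+\tau_\lambda]$ without
  decreasing the second coordinate. In particular, they lead from the two
  ends of \eqref{eq:link} to $[n]$ and to $[f(n)]$. Assign $-1$ to the edges
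  of the first of these paths, and $1$ to the edges of \eqref{eq:link} and
  of the second path. This gives a flow $\varphi_n$ of finite support with
  $\partial\varphi_n=[f(n)]-[n]$.

  If $n$ is unmarked, then $\varphi_n$ only touches vertices whose second
  coordinate is at least $\lfloor n/B\rfloor$. The numbers $n_i$ are
  pairwise distinct, and almost all of them are unmarked. Hence every
  $y\in Y$ is touched by finitely many of the flows $\varphi_{n_i}$. So
  $\varphi=\sum_i\varphi_{n_i}$ is well-defined and satisfies (F2) and (F3).
  Moreover, $\partial\varphi=-[n_0]$.

  For the converse, we assign \emph{values} to vertices:
  \[
  \begin{array}{l@{\ \mapsto\ }l@{\qquad}l@{\ \mapsto\ }l}
    (s,y,z)&y+z,&
    (\lambda,y,z)&y+\sigma_\lambda z+\tau_\lambda,\\[2pt]
    (\lambda'',y,z)&y+z+\tau_\lambda,&
    (\lambda',y,z)&y+\sigma_\lambda(z+1)+\tau_\lambda.
  \end{array}
  \]
  A vertex $((r,j),y,z)$ gets the value of $(r^-,y,z)$ if $j=y$, and the
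  value of $(r^+,y,z)$ if $j=\varepsilon_rz\ne y$. The remaining vertices
  are isolated and get no value. Every value is taken finitely often. The
  link of~$n$ leads from the value~$n$ to the value~$f(n)$, and all other
  edges preserve the value.

  Let $\varphi$ drain $[n_0]$ and let $i\in\bN$. The set $C$ of vertices
  with a value in $P(n_i)$ is finite and contains~$[n_0]$. No edge enters
  it. Since $f(n_i)\notin P(n_i)$, exactly one edge leaves it, namely the
  link of~$n_i$. Summing $[n_0]+\partial\varphi=0$ over~$C$ shows that this
  link has flow~$1$. The links of marked numbers have the form $(e,0)$ with
  $e\in E_Y$. By (F2), only finitely many $n_i$ are marked.\qed
\end{proof}

Lemma~\ref{L-automatic}, Proposition~\ref{P-iso}, and Lemma~\ref{L-word-2}
reduce $\mathrm{Fin}$ to isomorphism with the group $G_0$, and with the ring
$R_0$, of the system~$\cS_2$. This proves our second result.

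\begin{theorem}\label{T-word-2}
  For every prime $p$, there is a word automatic group of type~$p$ such that
  isomorphism with it is $\Sigma^0_2$-hard among word automatic groups of
  type~$p$. The same holds for rings of type~$p$.
\end{theorem}

\section{Isomorphisms of groups and rings on trees}

Tree automatic structures are uniformly computable, so their isomorphism
problem belongs to~$\Sigma^1_1$. It remains to prove the lower bounds.

\subsection{Nilpotent groups and rings}

There is a uniformly computable sequence of trees $T_i\subseteq\bN^*$ such
that the set of indices of trees with an infinite branch is
$\Sigma^1_1$-complete~\cite{Rog67}. Number the pairs $(i,w)$ with
$w\in\bN^*$ effectively. Let the partial recursive function $h$ map $(i,wa)$
to $(i,w)$ whenever $a\in\bN$ and $wa\in T_i$, and let it be undefined
elsewhere. Then the set
\[
  I=\{m\mid\text{there are }m=m_0,m_1,m_2,\dots
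       \text{ with }h(m_{j+1})=m_j\text{ for all }j\}
\]
is $\Sigma^1_1$-complete.

Let $\cM$ be the following machine, with $\ell_*=0$. Started at label~$0$
with counters $(m,c_2,\dots,c_d)$, it halts unless $c_2=\dots=c_d=0$. It then
computes $h(m)$ without visiting label~$0$. If $h(m)$ is defined, it returns
to label~$0$ with counters $(h(m),0,\dots,0)$. Recall that preimages of codes
under~$f$ are codes. Hence $m\in I$ if and only if
\begin{equation}\label{eq:chain}
  \text{there are }\inp(m)=n_0,n_1,\dots\text{ with }f(n_{i+1})=n_i
  \text{ and infinitely many marked }n_i\,.
\end{equation}

The system $\cS_3$ arises from the system $\cS_1$ of this machine by giving
each counter a \emph{level}. We set $X=Y=\bN\times\bN$, where $(l,k)$ is the
counter value~$k$ at level~$l$. For marked $r\in D$, the moves
$(r,s)\to(b_r,t_r)$ and $(0,t_r)\to(0,s)$ are replaced by
\[
  E_Y:\ ((l+1,r),s)\to((l,b_r),t_r)\qquad\text{and}\qquad
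  E_X:\ ((l+1,0),t_r)\to((l,0),s)
\]
for $l\in\bN$. All other moves are available at every level and preserve it.
We identify $(l,k)$ with the node $0^l1^{k+1}$. Then $\cS_3$ is definable
over $\{0,1\}^*$. Again, at most one edge leaves each vertex. We write
$[n]_l=((l,n),(l,0),s)$.

\begin{lemma}\label{L-tree}
  Let $\gamma_m=[\inp(m)]_0$.
  \begin{enumerate}[(i)]
  \item If $m\in I$, then $\gamma_m$ is drained by a flow over $\bZ$ whose
    support touches every element of $X\cup Y$ only finitely often.
  \item If a map $\varphi$ from the edges to $\bF_p$ or $\bQ$ satisfies (F2)
    and $\gamma_m+\partial\varphi=0$, then $m\in I$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Consider a sequence $\inp(m)=n_0,n_1,\dots$ with $f(n_{i+1})=n_i$, and let
  $l_i$ be the number of marked terms among $n_1,\dots,n_i$. By (P1), there
  is a directed path
  \begin{equation}\label{eq:path}
    \cdots\longrightarrow^+[n_2]_{l_2}\longrightarrow^+[n_1]_{l_1}
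          \longrightarrow^+[n_0]_0\,.
  \end{equation}
  Conversely, every infinite backward path from $[\inp(m)]_0$ has this form.
  To see this, forget the levels and apply (P1) and (P2).

  The number $n_0=Bk+r$ is marked. So the forward path from $[n_0]_0$ ends
  in the vertex $((0,r),(0,k),s)$. In particular, \eqref{eq:path} contains no
  cycle. Moreover, every vertex of this forward path after the first has
  exactly one incoming edge.

  (i) Take a sequence as in \eqref{eq:chain} and assign $-1$ to the edges of
  \eqref{eq:path}. Then $\partial\varphi=-\gamma_m$. Both levels tend to
  infinity along the backward path, which gives the finiteness claim.

  (ii) The proof of Lemma~\ref{L-ray} does not use (F1)--(F3). We apply it
  to $c=[n_0]_0$. Case~(i) is impossible, so there is an infinite simple path
  from~$c$ with non-zero flow. It cannot start forwards, since the forward
  path is finite and has no side branches. Hence it has the form
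  \eqref{eq:path}. Suppose that only finitely many $n_i$ are marked. Then
  $l_i$ is eventually equal to some~$l$, and the path contains infinitely
  many edges $(e,(l,0))$ with $e\in E_Y$. This contradicts~(F2), so
  \eqref{eq:chain} holds.\qed
\end{proof}

In $\cS_3$, the set $Z$ is finite and $E_Z$ is empty. With
Lemma~\ref{L-automatic} and Proposition~\ref{P-iso}, we obtain the following.

\begin{theorem}\label{T-tree}
  For every prime $p$, there is a tree automatic group of type~$p$ with a
  finite commutator subgroup such that isomorphism with it is
  $\Sigma^1_1$-complete among tree automatic groups of this kind. The same
  holds for rings of type~$p$.
\end{theorem}

\subsection{Torsion-free abelian groups}

We exchange the roles of $X$ and $Z$ in~$\cS_3$. Now $X$ is the finite set of
states, $E_X=\emptyset$, and $E_Z$ consists of the moves of the second
counter. The graph and condition (F2) are unchanged, and the flow from
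Lemma~\ref{L-tree}(i) satisfies the new condition~(F3). Hence $\gamma_m$ is
drained over $\bZ$ if $m\in I$, and it is not drained over $\bQ$ if
$m\notin I$.

We do not pad this system, and we read \eqref{eq:product} over~$\bZ$. Let
$V=\bZ^{(Y\cup E_Y)}$, $W=\bZ^{(Z\cup E_Z)}$, and $F=V\oplus W$. For a
twist~$\gamma$, consider the finite list of subgroups
\[
  V,\qquad W,\qquad N=\bZ^{(E_Y\cup Z)},\qquad
  \Gamma^\gamma_x=\{v+x\cdot_\gamma v\mid v\in V\}\quad(x\in X)\,.
\]
Each member $S$ of this list is a direct summand of~$F$. It has an evident
basis $\mathcal B_S$; for $\Gamma^\gamma_x$, this consists of the vectors
$v+x\cdot_\gamma v$ with $v\in Y\cup E_Y$. Assign distinct primes $q_S$ to
the positions in the list, independently of~$\gamma$, and set
\[
  A_\gamma=\sum_S\bZ[1/q_S]\,S\ \subseteq\ \bQ F\,.
\]
This is a torsion-free abelian group containing~$F$.

\begin{lemma}\label{L-abelian-automatic}
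  From $\gamma$, one can compute a tree automatic presentation
  of~$A_\gamma$.
\end{lemma}

\begin{proof}
  The primes are distinct and every $S$ is a direct summand of~$F$. So
  $A_\gamma/F$ is the direct sum of the groups $\bZ[1/q_S]S/S$. Hence every
  element of $A_\gamma$ is uniquely a finite sum
  \[
    \sum_i n_i\,i+\sum_S\sum_{b\in\mathcal B_S}\rho_{S,b}\,b
    \qquad\text{with } n_i\in\bZ,\quad
    \rho_{S,b}\in\bZ[1/q_S]\cap[0,1)\,,
  \]
  where $i$ ranges over the basis of~$F$.

  The indices $i$ and $(S,b)$ form a definable subset of finitely many
  copies of $0^*1^+$. The branches $w0^*$ for $w\in0^*1^+$ are pairwise
  disjoint. We write the number with index~$w$ along $w0^*$, with one track
  for each copy. Integers are written in binary with a sign, least
  significant digit first. Fractions are written in base~$q_S$, most
  significant digit first.

  To add two elements, add the fractions modulo~$1$ on each branch. This
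  produces carries $c_{S,b}\in\{0,1\}$. The integer with index~$i$ in the sum
  is $n_i+n'_i+\sum_{S,b}c_{S,b}\,b(i)$. By \eqref{eq:product}, the
  coefficients $b(i)$ are definable and bounded, and each $i$ occurs in
  boundedly many~$b$. So the last term is a bounded integer that is definable
  from the carries. Thus addition is definable, and Theorem~\ref{T-WMSO}
  applies.\qed
\end{proof}

\begin{theorem}\label{T-abelian}
  There is a tree automatic torsion-free abelian group such that isomorphism
  with it is $\Sigma^1_1$-complete among tree automatic torsion-free abelian
  groups.
\end{theorem}

\begin{proof}
  Let $\gamma=\gamma_m$. By Lemma~\ref{L-abelian-automatic}, it suffices to
  show that $A_0\cong A_\gamma$ if and only if $m\in I$.

  If $m\in I$, then some flow over $\bZ$ drains~$\gamma$. The maps
  $\alpha_V$ and $\alpha_W$ from \eqref{eq:shear} form an automorphism
  of~$F$ that preserves $V$, $W$, and~$N$. The calculation following
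  \eqref{eq:shear} gives $x\cdot_\gamma\alpha_V(v)=\alpha_W(x\cdot_0v)$. So
  this automorphism maps $\Gamma^0_x$ onto $\Gamma^\gamma_x$, and its
  extension to $\bQ F$ maps $A_0$ onto~$A_\gamma$.

  For the converse, we claim that $\bQ S$ is the rational span of
  $\bigcap_nq_S^nA_\gamma$, for every twist~$\gamma$. This intersection
  contains~$S$. Write $F=S\oplus C$ with $C$ free, and let $Q'$ be the
  product of the other primes. The projection onto $\bQ C$ maps $A_\gamma$
  into $\bZ[1/Q']\,C$. No non-zero element of this group is divisible by all
  powers of~$q_S$, which proves the claim.

  Hence an isomorphism $A_0\to A_\gamma$ extends to a linear automorphism
  $\alpha$ of $\bQ F$ that preserves $\bQ V$, $\bQ W$, and $\bQ N$ and maps
  $\bQ\Gamma^0_x$ onto $\bQ\Gamma^\gamma_x$. It follows that
  $\alpha(x\cdot_0v)=x\cdot_\gamma\alpha(v)$ for $v\in\bQ V$. Set
  $H=\alpha(\bQ^{(Y)})$ and $H'=\alpha(\bQ^{(E_Z)})$. Then
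  \[
    \bQ V=H\oplus\bQ^{(E_Y)},\qquad
    \bQ W=H'\oplus\bQ^{(Z)},\qquad
    x\cdot_\gamma H\subseteq H'\quad\text{for }x\in X\,.
  \]
  For $y\in Y$, let $\hat y=y+\sum_{e\in E_Y}\varphi(e,y)\,e$ be the unique
  element of $H$ of this form. Let $\pi:\bQ W\to\bQ^{(Z)}$ be the projection
  along~$H'$, and write $\pi(e)=\sum_z\varphi(e,z)\,z$ for $e\in E_Z$. Then
  $\varphi$ is a flow over~$\bQ$, and
  \[
    0=\pi(x\cdot_\gamma\hat y)=\sum_{z\in Z}(\gamma+\partial\varphi)(x,y,z)\,z
  \]
  for all $x$ and~$y$. So $\varphi$ drains $\gamma$, and $m\in I$.\qed
\end{proof}

\section{Open questions}

For tree automatic groups and rings, the upper and lower bounds match. For
word automatic ones, we have settled decidability but not the exact
complexity: the problem is $\Sigma^0_2$-hard and belongs to~$\Sigma^1_1$. We
do not know whether it is arithmetical. For word automatic groups with a
finite commutator subgroup, our lower bound is only~$\Sigma^0_1$.

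The order of the commutator subgroup in Theorem~\ref{T-word-1} depends on a
universal Minsky machine. It would be interesting to know how small it can
be made. Finally, the groups from Theorem~\ref{T-abelian} store infinitely
many integers on separate branches, so our method gives no lower bound for
word automatic abelian groups.

\end{document}
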